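\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\id}{{\rm id}}
\newcommand{\Pic}{{\rm Pic}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}

\begin{document}
\title[Infinite orbits in positive characteristic]{Infinite orbits of endomorphisms of projective varieties in positive characteristic}
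\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amerik proved that, in characteristic zero, a dominant rational self-map of infinite order has an algebraic point with infinite orbit. We prove this for all surjective endomorphisms of projective varieties, of any dimension, over any algebraically closed field of characteristic $p>0$ other than $\overline{\F}_p$. For rational self-maps our answer is partial. We treat maps of positive entropy, maps of surfaces, and maps defined over $\overline{\F}_p$ with linear degree growth, and we restrict the periods and multipliers of any counterexample. In place of $p$-adic interpolation, we compare two periodic points over a finite field by joining them with a curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $\bk$ and let $f:X\dashrightarrow X$ be a dominant rational self-map. We say that $f$ has \emph{finite order} if some positive iterate is the identity. For a dense open subset $U\subseteq X$, denote by $U_f(\bk)$ the set of points of $U(\bk)$ at which the induced map $U\dashrightarrow U$ can be iterated indefinitely.

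If $f$ has infinite order and $\bk$ is uncountable, a very general point has infinite orbit. Over a countable field it is not obvious that any point does. Amerik \cite{Ame11} proved that such points exist when $\bk=\overline{\Q}$, and her theorem holds whenever $\bk$ has characteristic zero, see \cite[Theorem 8.1]{JX22}. It is a first step towards the Zariski dense orbit conjecture. The statement is false over $\overline{\F}_p$, where all orbits are finite. This leaves the following question.

\begin{que}[Amerik's theorem in positive characteristic]\label{queamerik}
Assume that $\bk$ has characteristic $p>0$ and $\bk\neq\overline{\F}_p$. If $f$ has infinite order, does $U_f(\bk)$ contain a point with infinite orbit for every dense open $U\subseteq X$?
\end{que}

Amerik's proof uses the $p$-adic interpolation of iterates \cite{BGT10,Poo14} to bound the periods of the periodic points in a $p$-adic polydisc. In characteristic $p$, local arguments control only the prime-to-$p$ part of a period \cite{Fak01}. Xie proposed a conjectural local substitute in \cite{Xie23}, see also \cite[Section 8]{Xie26}. Points with infinite orbit were known to exist when $\bk$ has large transcendence degree over a field of definition and for automorphisms of projective surfaces \cite{Xie23}, for regular self-maps of tori \cite{GS21}, and, by canonical heights, for polarized endomorphisms.

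From now on, $\bk$ has characteristic $p>0$. We set $\F:=\overline{\F}_p$ and assume that $\bk\neq\F$ and $\dim X\geq 1$.

\begin{defi}
We say that $f$ is \emph{pointwise preperiodic} if there is a dense open subset $U\subseteq X$ such that every point of $U_f(\bk)$ has finite orbit.
\end{defi}

Thus Question \ref{queamerik} asks whether pointwise preperiodic maps have finite order. Our main result answers it for morphisms of projective varieties.

\begin{thm}\label{thmmain}
Let $X$ be a projective variety over $\bk$ and let $f:X\to X$ be a surjective endomorphism of infinite order. Then every dense open subset of $X$ contains the whole forward orbit of a non-preperiodic point of $X(\bk)$.
\end{thm}

No smoothness or separability is assumed. The essential case is that of an automorphism which acts on the N\'eron--Severi group unipotently and with infinite order. On a surface such a map preserves a genus one fibration. Our proof does not use any fibration.

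An orbit is defined over a finitely generated field, so we get the following analogue, for morphisms, of \cite[Theorem 8.2]{JX22}.

\begin{cor}
Let $X$ be projective. Assume that some dense open subset of $X$ has only finitely many points over each finitely generated subfield of $\bk$ over which it is defined. Then every surjective endomorphism of $X$ has finite order.
\end{cor}

For rational self-maps we do not answer Question \ref{queamerik} in general. We prove the following, where $\la_1(f)$ is the first dynamical degree.

\begin{thm}\label{thmrational}
Let $f:X\dashrightarrow X$ be pointwise preperiodic.
\begin{enumerate}
\item[(i)] The map $f$ is birational and $\la_1(f)=1$.
\item[(ii)] There are a smooth dense open $U\subseteq X$ and an integer $r\geq1$ with the following property. If $y\in U_f(\bk)$ has exact period $m$, then $m$ divides $rp^j$ for some $j$, and the eigenvalues of $d_yf^m$ are $r$-th roots of unity.
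\item[(iii)] If $\dim X\leq 2$, then $f$ has finite order.
\item[(iv)] If $(X,f)$ is defined over $\F$ and $\deg_1(f^m)=O(m)$, then $f$ has finite order.
\end{enumerate}
\end{thm}

\subsection{Plan of the paper}
In Section \ref{sectioncurves}, we spread out $f$ and turn the hypothesis into a statement about curves over $\F$.

In Section \ref{sectionentropy}, we prove (i) of Theorem \ref{thmrational}. The argument is that of Matsuzawa and Xie \cite{MX25}, written for curves.

In Section \ref{sectiontwo}, we prove (ii). A periodic curve through a fixed point at which the map is tangent to the identity has $p$-power period. Such a curve can be drawn through any other periodic point, in any direction. So one periodic point constrains all the others.

In Section \ref{sectionproj}, we prove Theorem \ref{thmmain}. By (ii), a periodic point has small invariant neighborhoods at every place, including the places of bad reduction. On these neighborhoods the height satisfies an exact linear recurrence along orbits. This forces an iterate of $f$ to preserve an ample class.

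In Sections \ref{sectionsurf} and \ref{sectionlinear}, we prove (iii) and (iv).

In Section \ref{sectionque}, we describe what remains open.

\section{Reduction to curves}\label{sectioncurves}

Assume that every point of $U_f(\bk)$ has finite orbit. This remains true when $U$ is shrunk, so being pointwise preperiodic is a birational invariant. It passes to $f^m$: replace $U$ by the set of $x$ such that $x,f(x),\dots,f^{m}(x)$ are successively defined and lie in $U$. It also passes to any algebraically closed subfield of definition.

\subsection{Models}
We may take $X$ normal and projective, and $U$ smooth. Choose a finitely generated $\F$-subalgebra of $\bk$, different from $\F$, over which $X,U$ and $f$ are defined, and denote by $B$ its spectrum. After shrinking $B$ and $U$, we get the following data over $\F$:
\begin{itemize}
\item a normal projective variety $\sX$ with a dominant rational self-map $F$;
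\item a smooth dense open subset $\sU\subseteq\sX$ on which $F$ is regular;
\item a smooth morphism $\pi:\sU\to B$ with $\pi\circ F=\pi$, such that the base change of $(\sU,F)$ by $\Spec\bk\to B$ is $(U,f)$.
\end{itemize}
We call this a \emph{model}, and we may shrink $\sU$ freely. Set $n:=\dim\sX\geq 2$.

A closed point of $\sU$ is \emph{good} if it is periodic and its orbit lies in $\sU$. Good points exist by the following consequence of the twisted Lang--Weil theorem \cite{Hru04,Var18}. See \cite{Fak03,Ame11} and \cite[Section 6]{Xie24}.

\begin{thm}\label{thmhru}
For a dominant rational self-map of a variety over $\F$, every dense open subset contains the whole orbit of a periodic closed point.
\end{thm}

By a curve we mean an integral closed subscheme of dimension one. A curve meeting $\sU$ is \emph{horizontal} if $\pi$ is not constant on it. We use Bertini's theorem in the following form \cite{AK79}. Given finitely many closed points of $\sU$ and a tangent direction at some of them, a general complete intersection curve of large degree containing these data is irreducible, and it is smooth at the given points with the given tangents. By adding one more point, we can make it horizontal.

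\begin{lem}\label{lemcurve}
Let $f$ be pointwise preperiodic, with a model as above.
\begin{enumerate}
\item[(i)] Every dense open subset of $X$ contains a periodic orbit of $\bk$-points.
\item[(ii)] If $C$ is a horizontal curve through a good point, then $F^a|_C=F^b|_C$ for some $0\leq a<b$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcurve}]
Let $\eta\in\sU$ be a scheme-theoretic point which is closed in its fiber over $B$ and whose orbit lies in $\sU$. Choose $\dim X$ elements of $\sO_{\sU,\eta}$ which restrict to a system of parameters of that fiber. Let $W$ be an irreducible component of their zero locus through $\eta$. By Krull's theorem $\dim W\geq\dim B$, and $W\to B$ is quasi-finite at $\eta$. So $W\to B$ is dominant and generically finite, and the generic point of $W$ gives a point $x\in X(\bk)$. It specializes to $\eta$, hence $x\in U_f(\bk)$. Therefore $f^a(x)=f^b(x)$ for some $a<b$. Both $F^a$ and $F^b$ are regular at $\eta$, so they agree on the closure of $\eta$.

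Taking for $\eta$ a good point, we find a periodic orbit in $U$. As $U$ can be shrunk, this gives (i). Taking for $\eta$ the generic point of $C$ gives (ii).
\end{proof}

\section{Maps of positive entropy}\label{sectionentropy}

Fix a very ample divisor $L$ on $\sX$ and set $\deg_1(F):=(F^*L\cdot L^{n-1})$. We refer to \cite{Dan20,Tru20} for the dynamical degrees $\la_i(F)$. We have $\la_1(F)=\lim\deg_1(F^m)^{1/m}$, and $\la_n(F)$ is the degree of the field extension defined by $F$. The ratios $\mu_i:=\la_i(F)/\la_{i-1}(F)$ are non-increasing in $i$. Set $\mu_{n+1}:=0$. The product formula for relative dynamical degrees gives $\la_1(F)=\la_1(f)$.

Let $\Gamma_m$ be the normalized graph of $(F^m,F^{2m})$, with its three projections $q_0,q_1,q_2$ to $\sX$. We need Xie's recursive inequality.

\begin{thm}[{\cite[Theorem 3.7]{Xie24}}]\label{thmrec}
Let $1\leq i\leq n$ and $0<\epsilon<1$. For all large $m$, the $\R$-divisor
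$$q_2^*L+(\mu_i\mu_{i+1})^m q_0^*L-(\epsilon\mu_i)^m q_1^*L$$
on $\Gamma_m$ is big.
\end{thm}

\begin{proof}[Proof of (i) of Theorem \ref{thmrational}]
Assume that $\la:=\la_1(F)>1$. Let $i$ be the largest index with $\mu_i=\la$. Choose $\epsilon<1$ with $\epsilon\la>1$ and $\epsilon^2\la>\mu_{i+1}$. Set $a:=(\epsilon\la)^m$ and $b:=(\la\mu_{i+1})^m$. Fix $m$ so large that Theorem \ref{thmrec} applies and
$$a>2,\qquad 4b\leq a^2,\qquad \deg_1(F^m)\geq a\,(L^n).$$
The divisor of Theorem \ref{thmrec} is numerically equivalent to a positive combination $E$ of effective Cartier divisors. Shrink $\sU$ so that it avoids the image of $E$ under $q_0$, and so that $q_0$ is an isomorphism over it.

Let $o$ be a good point. Let $C$ be the intersection of $n-1$ general members of $|sL|$ through $o$, with $s$ large. It is a horizontal curve. It avoids the indeterminacy locus of $F^m$, which has codimension at least two and does not contain $o$. Let $\nu:\widetilde C\to\sX$ be its normalization and set $h_j:=\deg\,(F^{mj}\circ\nu)^*L$. Then
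$$h_1/h_0=\deg_1(F^m)/(L^n)\geq a.$$
The orbit of the generic point of $C$ lies in $\sU$, so the lift of $F^{mj}\circ\nu$ to $\Gamma_m$ is not contained in the support of $E$. Hence
$$h_{j+2}\geq ah_{j+1}-bh_j\qquad(j\geq 0).$$
Since $a-2b/a\geq a/2$, induction gives $h_{j+1}\geq(a/2)h_j$ for all $j$. So $h_j\to\infty$, which contradicts Lemma \ref{lemcurve}.

Thus $\la_1(F)=1$. Then $\la_n(F)\leq\la_1(F)^n=1$, so $F$ and $f$ are birational.
\end{proof}

\section{Curves through two periodic points}\label{sectiontwo}

Let $f$ be pointwise preperiodic. By Section \ref{sectionentropy}, we may shrink $\sU$ so that $F|_{\sU}$ is an open immersion. Then (ii) of Lemma \ref{lemcurve} says that every horizontal curve through a good point is fixed pointwise by a positive iterate of $F$.

Fix a good point $o$ and denote by $\fm$ the maximal ideal of $\sO:=\sO_{\sX,o}$. Every element of ${\rm GL}_n(\F)$ has finite order. So there is $r\geq1$ such that $g:=F^r$ fixes $o$ and $d_og=\id$. The operator $\Delta:=g^*-\id$ on $\sO$ sends $\fm^i$ into $\fm^{i+1}$ for all $i\geq0$. In characteristic $p$ we have
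\begin{equation}\label{equdelta}
(g^{p^j})^*-\id=\Delta^{p^j}.
\end{equation}
In particular $g^{p^j}$ acts trivially on $\sO/\fm^{p^j}$.

The next lemma is the usual control of the prime-to-$p$ part of a period, as in \cite{Fak01}.

\begin{lem}\label{lemppower}
Every horizontal curve $C$ through $o$ is fixed pointwise by $g^{p^j}$ for some $j\geq0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemppower}]
The curve $C$ is fixed pointwise by $u^b$, where $u=g^{p^j}$ for some $j$ and $p\nmid b$. Let $I_C\subseteq\sO$ be its ideal and let $\phi\in\sO$. For $i\geq1$, choose $c\geq1$ with $bc\equiv1\bmod p^i$. Then $u$ and $u^{bc}$ have the same action on $\sO/\fm^{p^i}$, so
$$u^*\phi-\phi\in I_C+\fm^{p^i}.$$
By Krull's intersection theorem, $u^*\phi-\phi\in I_C$.
\end{proof}

\begin{pro}\label{protwo}
Let $z$ be any good point, of exact period $m$. Then $m$ divides $rp^j$ for some $j$, and every eigenvalue $\zeta$ of $d_zF^m$ satisfies $\zeta^r=1$.
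\end{pro}

\begin{proof}[Proof of Proposition \ref{protwo}]
Let $w\in T_z\sX$ be an eigenvector for $\zeta$. Choose a horizontal curve $C$ through both $o$ and $z$, smooth at $z$ with tangent $w$. By Lemma \ref{lemppower}, some $F^{rp^j}$ fixes $C$ pointwise. This map is regular at $z$, so it fixes $z$ and $w$. Hence $m\mid rp^j$ and $\zeta^{rp^j/m}=1$. As $\F^*$ has no element of order $p$, we get $\zeta^r=1$.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem \ref{thmrational}]
Let $U$ be the base change of $\sU$ to $\bk$ and let $y\in U_f(\bk)$ have exact period $m$. Let $W$ be the closure of the image of $y$ in $\sU$. There is a dense open subset $W^\circ\subseteq W$ whose closed points are good, of exact period $m$. The differential of $F^m$ acts on the vector bundle $T_{\sU/B}|_{W^\circ}$. By Proposition \ref{protwo}, its $r$-th power is unipotent at every closed point. So it is unipotent at the generic point of $W$, and hence at $y$.
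\end{proof}

\section{Endomorphisms of projective varieties}\label{sectionproj}

In this section $X$ is projective and $f$ is a surjective endomorphism which is pointwise preperiodic. We must show that $f$ has finite order.

We may assume that $X$ is normal. A surjective endomorphism of a projective variety is finite, and $f$ is birational by (i) of Theorem \ref{thmrational}. So $f$ is an automorphism. After replacing $\bk$ by a subfield of definition, we may assume that $\bk$ has finite and positive transcendence degree over $\F$. Then $\bk=\overline{\bk_0(t)}$ for an algebraically closed field $\bk_0$. All heights and places below are relative to $\bk_0$.

By Lemma \ref{lemcurve} and (ii) of Theorem \ref{thmrational}, there is a smooth periodic point $y\in U_f(\bk)$ whose multipliers are roots of unity. In characteristic $p$, a matrix with such eigenvalues has finite order. After replacing $f$ by an iterate and shrinking $U$ accordingly, we may assume that
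\begin{equation}\label{equfixed}
y\in U(\bk),\qquad f(y)=y,\qquad d_yf=\id.
\end{equation}

\subsection{An exact recurrence for the height}
The N\'eron--Severi group of $X$ is finitely generated. Since $X$ is normal, $\Pic^0(X)$ is the group of points of an abelian variety. On each of these two groups, $f^*$ is annihilated by a monic integer polynomial. The product $P=\sum c_iT^i$ of these polynomials satisfies $P(f^*)=0$ on $\Pic(X)$.

Let $T$ act on real sequences as the shift. The sequences annihilated by $(T-1)P(T)$ form a finite dimensional vector space, and the periodic ones form a subspace. Let $N\geq1$ be a common period of a basis of this subspace.

Fix a very ample line bundle $A$, a basis $s_0,\dots,s_l$ of its sections, and a nowhere vanishing section $\tau$ of the trivial line bundle $\bigotimes_i((f^i)^*A)^{\otimes c_i}$. Let $K\subseteq\bk$ be a finite extension of $\bk_0(t)$ over which $X,f,U,y$ and these data are defined. Denote by $h$ the naive height given by $s_0,\dots,s_l$. For a place $v$ of $K$, denote by $\C_v$ the completion of an algebraic closure of $K_v$.

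Given a finite set $S$ of places and a neighborhood $D_v$ of $y$ in $X(\C_v)$ for each $v\in S$, set
$$\Omega:=\{x\in X(\bk)\mid \iota(x)\in D_v\text{ for all }v\in S\text{ and all $K$-embeddings }\iota:\bk\to\C_v\}.$$
Local conditions of this kind are used to construct orbits in \cite{Xie25,MX25}. Note that we impose them on all conjugates of $x$.

\begin{lem}\label{lemexact}
We can choose $S$ and the $D_v$ so that $h(f^N(x))=h(x)$ for every $x\in\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemexact}]
Give $A$ the metrics $\|s\|_v=1/\max_j|s_j/s|_v$. They induce metrics on $\bigotimes_i((f^i)^*A)^{\otimes c_i}$. Define
$$e_v:X(\C_v)\to\R,\qquad e_v:=-\log\|\tau\|_v.$$
By the definition of the height,
\begin{equation}\label{equerror}
\sum_i c_i\,h(f^i(x))=\sum_v\ \mathop{\rm mean}_{\iota}\ e_v(\iota(x)),
\end{equation}
where the mean is over the $K$-embeddings $\iota:K(x)\to\C_v$.

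Outside finitely many places, $f$ extends to an automorphism of the closure of $X$ in $\P^l$ over the valuation ring, and $\tau$ extends to a trivialization. For these places $e_v=0$. Let $S$ be a non-empty finite set containing all the other places.

Locally on $X$, the function $e_v$ is an integer combination of functions $\log\max_j|\phi_j|_v$, where the $\phi_j$ are regular and have no common zero. As $v$ is non-archimedean, $e_v$ is locally constant on $X(\C_v)$.

Let $v\in S$. By (\ref{equfixed}), in analytic coordinates centered at $y$ we have $f(z)=z+O(\|z\|^2)$. So $f$ maps every sufficiently small polydisc around $y$ into itself. Choose such a polydisc $D_v\subseteq U(\C_v)$ on which $e_v$ is constant.

Then $f(\Omega)\subseteq\Omega\subseteq U(\bk)$, and the right-hand side of (\ref{equerror}) is constant on $\Omega$. Hence, for $x\in\Omega$, the sequence $(h(f^m(x)))_{m\geq0}$ is annihilated by $(T-1)P(T)$. It is periodic, because $x\in U_f(\bk)$ and $f$ is an automorphism. So $N$ is a period of it.
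\end{proof}

\subsection{An invariant ample class}

\begin{lem}\label{lemample}
The line bundle $M:=(f^N)^*A\otimes A^{-1}$ is numerically trivial.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemample}]
Assume that it is not, and set $d:=\dim X$. By the Hodge index theorem, there are very ample divisors $H_1,\dots,H_{d-1}$ with $(M\cdot H_1\cdots H_{d-1})\neq0$. Intersecting general members of large multiples of the $H_i$ through $y$, we get a curve through $y$ on which $M$ has non-zero degree. When $d=1$ this curve is $X$. Let $\nu:Z\to X$ be its normalization and let $\tilde y\in Z$ lie over $y$.

By Riemann--Roch, there is a finite morphism $\phi:Z\to\P^1$ whose only zero is $\tilde y$. The integer $N$ does not depend on $K$. So we may enlarge $K$ to define $Z,\nu,\tilde y$ and $\phi$, and only then choose $S$ and the $D_v$ by Lemma \ref{lemexact}.

Choose $a\in K^*$ with $|a|_v<1$ for all $v\in S$. It is not constant, so it has positive height. For $m\geq1$, choose $x_m\in Z(\bk)$ with $\phi(x_m)=a^m$.

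By continuity of roots, the sets $\{|\phi|_v<\epsilon\}$ form a basis of neighborhoods of $\tilde y$ in $Z(\C_v)$. For every $K$-embedding $\iota$ we have $\phi(\iota(x_m))=a^m$. Hence $\nu(x_m)\in\Omega$ for large $m$. By Lemma \ref{lemexact}, the Weil heights $h_{\nu^*M}(x_m)$ are bounded.

On the other hand, $h_{\phi^*\sO(1)}(x_m)\to\infty$. On a curve, this implies
$$\frac{h_{\nu^*M}(x_m)}{h_{\phi^*\sO(1)}(x_m)}\longrightarrow\frac{\deg\nu^*M}{\deg\phi}\neq0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The graphs of the automorphisms of $X$ which fix the numerical class of $A$ all have the same Hilbert polynomial. So these automorphisms are the $\bk$-points of a group scheme of finite type. By Lemma \ref{lemample}, $f^N$ is one of them. Let $G$ be the Zariski closure of the group generated by $f^N$, with its reduced structure.

The stabilizer in $G$ of a periodic point is closed and has finite index, so it contains the identity component $G^0$. Periodic points are Zariski dense by Lemma \ref{lemcurve}. Hence $G^0$ acts trivially on $X$. So $G$ is finite and $f$ has finite order.
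\end{proof}

\section{Surfaces}\label{sectionsurf}

We use the classification of Diller and Favre \cite{DF01}, which holds in any characteristic, see \cite{BC16}. A birational self-map of a surface with $\la_1=1$ has an iterate which is birationally conjugate either to an automorphism of a projective surface, or to a self-map of $C\times\P^1$ which descends to an automorphism of the smooth projective curve $C$.

\begin{proof}[Proof of (iii) of Theorem \ref{thmrational}]
For curves, apply Theorem \ref{thmmain} to a smooth projective model. Let $X$ be a surface. By (i), the classification above and Theorem \ref{thmmain}, we may assume that $X=C\times\P^1$ and that $f$ descends to an automorphism of $C$. By Lemma \ref{lemcurve}, this automorphism has infinitely many periodic points, so it has finite order. After iterating, $f$ is given by a matrix $M\in{\rm GL}_2(\bk(C))$.

In characteristic $p$, a matrix has finite order in ${\rm PGL}_2$ if and only if its invariant ${\rm tr}^2/\det$ lies in $\F$. Assume that $f$ has infinite order. Then $\psi:={\rm tr}(M)^2/\det M$ lies in $\bk(C)\setminus\F$. As $\bk\setminus\F$ is infinite, $\psi(c)\in\bk\setminus\F$ for infinitely many $c\in C(\bk)$. Choose such a point $c$ at which $M$ is regular and invertible and whose fiber meets $U$. On this fiber, $f$ is a pointwise preperiodic automorphism of infinite order. This contradicts Theorem \ref{thmmain}.
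\end{proof}

\section{Linear degree growth}\label{sectionlinear}

Keep the notation of Section \ref{sectiontwo}, and assume that $F$ has infinite order. In characteristic zero, one interpolates the iterates of $g$ by a series in the difference operator $\Delta$ \cite{Poo14}, and the spectral radius of $\Delta$ governs the convergence \cite[Section 8]{Xie26}. Here we show that a positive spectral radius already produces a non-periodic curve.

Choose regular parameters $z_1,\dots,z_n\in\sO$. Set $R:=\widehat{\sO}=\F[[z_1,\dots,z_n]]$, with its order valuation $\ord$. For a continuous $\F$-linear operator $\Theta$ on $R$, set
$$\omega(\Theta):=\inf_{\phi\neq0}\,(\ord\Theta\phi-\ord\phi).$$
Then $\omega(\Theta\Theta')\geq\omega(\Theta)+\omega(\Theta')$. If $\Theta$ is a derivation, or is one of the operators (\ref{equdelta}), Taylor's formula gives
\begin{equation}\label{equomega}
\omega(\Theta)=\min_i\ord(\Theta z_i)-1.
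\end{equation}

\begin{pro}\label{prolocal}
We have $\omega(\Delta^{p^j})/p^j\to\infty$ as $j\to\infty$.
\end{pro}

\begin{proof}[Proof of Proposition \ref{prolocal}]
The sequence is non-decreasing and positive. Assume that it converges. Set $q:=p^n$ and $\epsilon:=1/(4q)$. After replacing $g$ by $g^{p^j}$ with $j$ large, we have
$$\omega(\Delta^q)\leq(q+\epsilon)w,\qquad\text{where }w:=\omega(\Delta)\geq1.$$
Lemma \ref{lemppower} still holds for the new $g$.

\medskip

We first compare $\Delta$ with the derivation $\xi:=\sum_i\Delta(z_i)\,\partial/\partial z_i$. By Taylor's formula, $\omega(\xi)=w$ and $\omega(\Delta-\xi)\geq2w$. So $\omega(\Delta^q-\xi^q)\geq(q+1)w$, and therefore $\omega(\xi^q)\leq(q+\epsilon)w$.

The ring $R$ is free of rank $q$ over $R^p$, with basis the monomials $z^\alpha$, $0\leq\alpha_i<p$. Extend $\ord$ to an algebraic closure of the fraction field of $R$. For an $R^p$-linear operator $\Theta$, the $(\beta,\alpha)$ entry of its matrix has order at least $\omega(\Theta)+|\alpha|-|\beta|$. So all eigenvalues of $\Theta$ have order at least $\omega(\Theta)$.

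Let $T^q+c_1T^{q-1}+\dots+c_q$ be the characteristic polynomial of $\xi$ over $R^p$. The least order of an eigenvalue is $\sigma:=\min_i\ord(c_i)/i$. By the previous paragraph,
\begin{equation}\label{equupper}
\omega(\xi^m)\leq m\sigma\qquad(m\geq1).
\end{equation}
In particular $w\leq\sigma$. The Cayley--Hamilton theorem gives $\omega(\xi^q)\geq\sigma+(q-1)w$, so $\sigma\leq(1+\epsilon)w$. It follows that
\begin{equation}\label{equlower}
\omega(\xi^m)\geq m\sigma-w/4
\end{equation}
for $0\leq m<q$, and then for all $m$ by Cayley--Hamilton.

Expand $\Delta^m=(\xi+(\Delta-\xi))^m$. By (\ref{equlower}), a term with $s\geq1$ factors $\Delta-\xi$ has $\omega$ at least
$$(m-s)\sigma-(s+1)w/4+2sw\geq m\sigma+(5s-2)w/8.$$
Hence
\begin{equation}\label{equcompare}
\omega(\Delta^m-\xi^m)>m\sigma\qquad(m\geq1).
\end{equation}

\medskip

We next choose a curve. Let $\delta>0$ be such that every eigenvalue of $\xi$ has order $\sigma$ or at least $\sigma+\delta$. Let $m_0$ be a power of $p$ with $(m_0-q)\delta>w/4$. Then $\xi^{m_0}$ is a derivation. By (\ref{equomega}) and (\ref{equupper}), one of the coordinates, say $z$, satisfies $\ord(\xi^{m_0}z)\leq m_0\sigma+1$.

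Let $C$ be a horizontal curve, smooth at $o$, and let $\gamma:R\to\widehat{\sO}_{C,o}=\F[[t]]$ be the restriction map. It does not decrease orders. If the tangent of $C$ is general, it preserves the orders of $c_1,\dots,c_q$ and of $\xi^{m_0}z$. Let $e$ be a denominator of $\sigma$, set $V:=\F[[t^{1/e}]]$, and define
$$b_m:=t^{-m\sigma-1}\gamma(\xi^mz)\qquad(m\geq 0).$$
By (\ref{equlower}), $\ord b_m\geq-w/4$ for all $m$. Moreover $\ord b_{m_0}\leq0$. By Lemma \ref{lemppower} and (\ref{equdelta}), $\gamma\circ\Delta^m=0$ for large $m$. So (\ref{equcompare}) gives $\ord b_m>0$ for large $m$.

\medskip

We show that these properties are incompatible. The sequence $b=(b_m)$ is annihilated by
$$\chi:=T^q+\sum_{i=1}^q t^{-i\sigma}\gamma(c_i)T^{q-i}\in V[T].$$
By Hensel's lemma $\chi=\chi_0\chi_1$, with monic factors in $V[T]$, where the roots of $\chi_0$ are units and those of $\chi_1$ have order at least $\delta$. The two factors generate the unit ideal of $V[T]$. So $b=b'+b''$, where $\chi_0$ annihilates $b'$, $\chi_1$ annihilates $b''$, and all terms of $b'$ and $b''$ have order at least $-w/4$.

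By induction, $\ord b''_m\geq(m-q)\delta-w/4$, which is positive for $m\geq m_0$. So $\ord b'_m>0$ for large $m$. The constant term of $\chi_0$ is a unit, so we can run its recurrence backwards, and $\ord b'_m>0$ for all $m$. Then $\ord b_{m_0}>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (iv) of Theorem \ref{thmrational}]
Let $(X,f)$ come from $(X_0,f_0)$ over $\F$, with $X_0$ normal and projective. We may take as a model the product of $X_0$ with a normal compactification of $B$, and $F=f_0\times\id$. Then $\deg_1(F^m)=O(m)$.

Assume that $F$ has infinite order. For each $j$, one of the rational functions $z_i\circ g^{p^j}-z_i$ is non-zero. Its polar divisor has $L$-degree $O(\deg_1(g^{p^j}))=O(p^j)$, hence so does its zero divisor. The multiplicity of an effective divisor at $o$ is at most its $L$-degree. By (\ref{equdelta}) and (\ref{equomega}), $\omega(\Delta^{p^j})=O(p^j)$. This contradicts Proposition \ref{prolocal}.
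\end{proof}

\section{Questions}\label{sectionque}

A counterexample to Question \ref{queamerik} would be a birational map of zero entropy, in dimension at least three, with no iterate birationally conjugate to an automorphism of a projective variety. By Hu's theorem \cite[Corollary 1.2]{Hu26}, its degrees would grow at most polynomially. The proof in Section \ref{sectionproj} does not extend to such maps, because the classes $(f^m)^*A$ need not satisfy a linear recurrence on a common model. In particular, we do not know the answer for all polynomial automorphisms of affine space.

By Proposition \ref{protwo}, a positive answer to the following question over $\F$ would settle Question \ref{queamerik}.

\begin{que}
Let $F$ be a birational self-map of a variety over $\F$. Assume that, for the periodic orbits of closed points contained in some dense open subset, the prime-to-$p$ parts of the periods and the orders of the multipliers are bounded. Does $F$ have finite order?
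\end{que}

\begin{thebibliography}{BGT10}

\bibitem[AK79]{AK79} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).

\bibitem[Ame11]{Ame11} E. Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. 18 (2011).

\bibitem[BC16]{BC16} J. Blanc and S. Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. 29 (2016).

\bibitem[BGT10]{BGT10} J. Bell, D. Ghioca and T. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem[Dan20]{Dan20} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[DF01]{DF01} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001).

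\bibitem[Fak01]{Fak01} N. Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. 111 (2001).

\bibitem[Fak03]{Fak03} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem[GS21]{GS21} D. Ghioca and S. Saleh, \emph{Zariski dense orbits for regular self-maps of tori in positive characteristic}, New York J. Math. 27 (2021).

\bibitem[Hru04]{Hru04} E. Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[Hu26]{Hu26} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[JX22]{JX22} A. Javanpeykar and J. Xie, \emph{Finiteness properties of pseudo-hyperbolic varieties}, Int. Math. Res. Not. (2022), arXiv:1909.12187.

\bibitem[MX25]{MX25} Y. Matsuzawa and J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, J. Lond. Math. Soc. (2025).

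\bibitem[Poo14]{Poo14} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem[Tru20]{Tru20} T. T. Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. 758 (2020).

\bibitem[Var18]{Var18} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. 27 (2018).

\bibitem[Xie23]{Xie23} J. Xie, \emph{Remarks on algebraic dynamics in positive characteristic}, J. Reine Angew. Math. 797 (2023).

\bibitem[Xie24]{Xie24} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\bibitem[Xie25]{Xie25} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces}, J. Amer. Math. Soc. 38 (2025).

\bibitem[Xie26]{Xie26} J. Xie, \emph{Around the dynamical Mordell--Lang conjecture}, arXiv version of July 2023.

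\end{thebibliography}
\end{document}
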